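\documentclass[a4paper,12pt]{article}
\usepackage[text={6.8in,9.3in},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{Step #1.}\ }

\title{Exact regularity of densities for the nonlinear stochastic\\ heat equation with a rough diffusion coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
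\maketitle

\begin{abstract}
Chen, Hu and Nualart showed that the solution $u(t,x)$ of a stochastic fractional heat equation with measure-valued initial data has a density exactly when $t$ exceeds an explicit time $t_0$. They assume that the diffusion coefficient $\rho$ is $C^{1,1}$, and they obtain regularity of the density when $\rho$ is $C^\infty$. We prove their criterion for all Lipschitz $\rho$ and study how the regularity of $\rho$ passes to the density $f$. If $\rho$ has H\"older regularity $\beta>1$, then $f$ has every regularity below $\beta-1$ on the whole line, with no ellipticity assumption. No larger exponent is valid for all orders of the operator. For time- and space-independent $\rho$, nothing is lost or gained away from the zeros of $\rho$, for any $\beta>0$: there is a universal $\nu>0$ such that $|\rho|^\nu f$ is strictly more regular than $\rho$ is assumed to be. For the classical heat equation $\nu\approx1.2$, and where $\rho f\neq0$ the density is smooth if and only if $\rho$ is.
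\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the law of $F:=u(t,x)$, where $t>0$ and $x\in\R$ are fixed and $u$ solves
\begin{equation}\label{E:SHE}
\Big(\frac{\partial}{\partial s}-{}_yD^\alpha_\delta\Big)u(s,y)=\rho(s,y,u(s,y))\,\dot W(s,y),\quad s>0,\ y\in\R,\qquad u(0,\cdot)=\mu .
\end{equation}
Here ${}_yD^\alpha_\delta$ is the Riesz--Feller operator with $\alpha\in(1,2]$ and $|\delta|\le2-\alpha$, which equals $\partial_y^2$ when $\alpha=2$, and $\dot W$ is space-time white noise. The coefficient $\rho$ is Borel and $|\rho(s,y,z)|\le C(1+|z|)$. The signed measure $\mu$ satisfies
\begin{equation}\label{E:Init}
\sup_{y\in\R}\int_\R\frac{|\mu|(\mathrm dw)}{1+|y-w|^{1+\alpha}}<\infty\ \ (\alpha<2),\qquad
\int_\R e^{-cw^2}|\mu|(\mathrm dw)<\infty\ \text{ for all }c>0\ \ (\alpha=2).
\end{equation}
Let $G$ be the fundamental solution, extended by zero to negative times. Put $J_0(s,\cdot):=G(s,\cdot)*\mu$, $\kappa:=(\alpha-1)/2$ and
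\[
t_0:=\sup\big\{s\ge0:\ \rho(r,y,J_0(r,y))=0\text{ for a.e. }(r,y)\in(0,s)\times\R\big\}.
\]

For continuous $\rho$, this is the critical time of Chen, Hu and Nualart. Their main result \cite[Theorem 1.1]{CHN} has two parts. If $\partial_z\rho$ is bounded and Lipschitz, then $F$ has a density if and only if $t>t_0$. If $\rho$ has bounded $z$-derivatives of all orders, then this density is smooth. Their work builds on two papers about the heat equation on an interval: Pardoux and Zhang \cite{PZ} characterized absolute continuity using one derivative of $\rho$, and Mueller and Nualart \cite{MN} proved smoothness. Chen and Huang \cite{CH} later treated colored noise on $\R^d$ under the same hypotheses on $\rho$ as \cite{CHN}.

A second line of work allows rough coefficients, but it assumes ellipticity or stays on the set $\{\rho\ne0\}$. Fournier and Printems \cite{FP} proved absolute continuity for H\"older coefficients of order above $1/2$, and Bally and Caramellino \cite{BC} proved it under a logarithmic modulus of continuity. For Lipschitz $\rho$ and $\alpha=2$, Sanz-Sol\'e and S\"u{\ss} \cite{SS} used the method of Debussche and Romito \cite{DR} to place a weighted density in the Besov spaces $B^\gamma_{1,\infty}$, $\gamma<1$. They left the optimal order open.

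Our purpose is to find out how regular the density is when $\rho$ has a given finite regularity. For $\gamma=k+\gamma'$ with $k\ge0$ an integer and $\gamma'\in(0,1]$, let $\cC^\gamma(\R)$ consist of the functions whose derivatives of orders $0,\dots,k$ are bounded and whose $k$-th derivative is $\gamma'$-H\"older. Its local version is $\cC^\gamma_\loc$. Thus $\cC^1$ means Lipschitz. For $\beta\ge1$ we use the hypothesis
\begin{itemize}
\item[$(H_\beta)$] $\rho$ is Lipschitz in $z$ and, if $\beta>1$, $\partial_z\rho(s,y,\cdot)$ is bounded in $\cC^{\beta-1}(\R)$, both uniformly in $(s,y)$.
\end{itemize}
The first theorem is global and puts no restriction on the zeros of $\rho$.

\begin{theorem}\label{T:Global}
Assume $(H_1)$.
\begin{enumerate}
\item[(a)] $F$ has a density $f$ if and only if $t>t_0$. In that case $f\in L^p(\R)$ for all $p\in[1,\infty)$, the support of the law is the closure of an open interval $I$, and $f>0$ a.e. on $I$.
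\item[(b)] If $t>t_0$ and $(H_\beta)$ holds for some $\beta>1$, then $f\in\cC^\gamma(\R)$ for all $\gamma\in(0,\beta-1)$, and $\{f>0\}=I$.
\end{enumerate}
\end{theorem}

This contains both parts of \cite[Theorem 1.1]{CHN}. Part (a) needs only the hypothesis under which the solution is constructed. The hypothesis that gives absolute continuity in \cite{CHN} is $(H_2)$, and it now gives a density that is H\"older of every order below one. For a single point, part (b) also removes from the positivity result \cite[Theorem 1.4]{CHN} the assumption on $\mu$ near $x$ and the restriction to $\{\rho\neq0\}$.

The second theorem is local and exact, and it allows non-Lipschitz $\rho$. Define
\begin{equation}\label{E:nu}
\Gamma(r,y):=\int_0^\infty\!\!\int_\R\big[G(s,w)-G(s-r,w-y)\big]^2\ud w\ud s,\qquad
\nu:=2\iint_{\{r>0,\ \Gamma(r,y)\le1\}}G(r,y)^2\ud y\ud r .
\end{equation}
The number $\nu\in(0,2]$ depends only on $\alpha$ and $\delta$. For $\alpha=2$, with $\xi$ a standard normal variable,
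\begin{equation}\label{E:nu2}
\nu=\frac2\pi\int_\R\frac{e^{-y^2}}{\E|y+\xi|}\ud y\approx1.2 .
\end{equation}

\begin{theorem}\label{T:Local}
Let $\rho(s,y,z)=\rho(z)$, $\beta>0$ and $b:=\beta\wedge1$. Suppose that $\rho$ has no zero in an open set $\cU$ and that $\rho\in\cC^\beta_\loc(\cU)$. If both $\alpha<2$ and $\beta>1$, assume also $(H_\beta)$. Then for every solution in the sense of Section \ref{SS:Mom}, the law of $F$ has a density $f$ on $\cU$, and
\begin{equation}\label{E:Structure}
|\rho|^{\nu}f\in\cC_\loc^{\,\beta+b^2/4}(\cU).
\end{equation}
In particular $f\in\cC^\beta_\loc(\cU)$. If $(H_1)$ holds and $t>t_0$, then $f>0$ on $\cU\cap I$.
\end{theorem}

The exponent $\beta$ is optimal for every $\alpha$. Indeed, suppose that $f$ is positive and of class $\cC^\gamma$ near a point, with $\beta<\gamma\le\beta+b^2/4$. Then \eqref{E:Structure} forces $\rho$ to be of class $\cC^\gamma$ there. For a scalar diffusion, the Fokker--Planck equation makes $\rho^2f$ the regular quantity. In \eqref{E:SHE} the noise coefficient is evaluated at nearby points, where $u$ differs from $F$ by a nearly Gaussian amount of variance $\rho^2\Gamma$. This turns the exponent $2$ into $\nu$.

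\begin{corollary}\label{C:Iff}
Let $\alpha=2$, let $\rho=\rho(z)$ be Lipschitz, and let $t>t_0$. For every open set $\cU\subseteq I\cap\{\rho\ne0\}$ and every $\gamma\in[1,\infty]$, one has $f\in\cC^\gamma_\loc(\cU)$ if and only if $\rho\in\cC^\gamma_\loc(\cU)$.
\end{corollary}

One might now expect Theorem \ref{T:Global}(b) to hold with no loss of derivatives. This is false.

\begin{theorem}\label{T:Loss}
Let $\beta\ge1$, $\mu=0$ and $(t,x)=(1,0)$. There is a bounded continuous $\rho=\rho(s,z)$ satisfying $(H_\beta)$, with $t_0=0$, such that $f\notin\cC^\gamma(\R)$ for every $\gamma>\beta-1+\kappa$.
\end{theorem}

Since $\kappa\downarrow0$ as $\alpha\downarrow1$, the threshold $\beta-1$ is the best one that is valid for all $\alpha$. Two questions remain open. For a fixed $\alpha$, we locate the optimal global threshold only within $[\beta-1,\beta-1+\kappa]$. For $\alpha<2$, we do not know whether $(H_\beta)$ can be dropped from Theorem \ref{T:Local}.

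The proof of Theorem \ref{T:Global} needs a lower tail bound for a linear equation, which may be useful elsewhere. Unlike \cite[Theorem 1.5]{CHN}, the bound is uniform in the position of the source. This matters because the noise may be active only far from $x$.

\begin{theorem}\label{T:Tail}
Let $0\le r<t$ and $w\in\R$. Let $H$ be predictable with $|H|\le\Lambda$, and let
\begin{equation}\label{E:Lin}
v(s,y)=G(s-r,y-w)+\int_r^s\!\!\int_\R G(s-s',y-y')H(s',y')v(s',y')\,W(\mathrm ds',\mathrm dy').
\end{equation}
For every $N\geq1$ there is $C=C(N,\Lambda,t,\alpha,\delta)$ such that
\[
\bbP\big(v(t,x)\le\theta^2\big)\le C\theta^N\qquad\text{whenever }\ 0<\theta\le\tfrac12\wedge G(t-r,x-w).
\]
\end{theorem}

Several ideas below are borrowed. Balancing an approximation error against the smoothness of the approximation is the method of \cite{FP,DR,BC}, and higher-order approximations appear in \cite{R}. Counting successive drops of a positive solution goes back to Mueller \cite{M} and \cite{MN}; see \cite{KKM} for the use of the total mass. Identity \eqref{E:Cov} is an adapted form of the formula of Nourdin and Viens \cite{NV}, and the positivity argument is in the spirit of \cite{HS}. The local Gaussian behavior of the increments of $u$ is studied in \cite{FKM}.

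Section \ref{S:Pre} collects the tools, and Section \ref{S:Tail} proves Theorem \ref{T:Tail}. Section \ref{S:Mall} estimates the Malliavin derivatives of mollified solutions. Theorems \ref{T:Global}, \ref{T:Local} and \ref{T:Loss} are then proved in Sections \ref{S:Global}, \ref{S:Local} and \ref{S:Loss}. The Appendix contains some standard real-variable facts.

Constants $C,c>0$ may change from line to line. We write $\|\cdot\|_p$ for the $L^p(\Omega)$-norm, and moment bounds are meant for every $p\ge2$. The symbol $O(\eps^\infty)$ means $O(\eps^N)$ for every $N$. We abbreviate $\rho(s,y,u(s,y))$ to $\rho(u(s,y))$.

\section{Preliminaries and notation}\label{S:Pre}

\subsection{Fundamental solutions}

The function $G(s,\cdot)$ is a strictly positive stable density. By \cite[Section 4]{CD2},
\begin{equation}\label{E:G}
G(s,y)=s^{-1/\alpha}G(1,s^{-1/\alpha}y),\qquad|\partial_y^nG(1,y)|\le C_n(1+|y|)^{-1-\alpha-n}.
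\end{equation}
Hence $G(s,y)^2\le Cs^{-1/\alpha}G(s,y)$ and $\int_0^s\int_\R G^2=c_Gs^{2\kappa/\alpha}$. The increment bounds of \cite[Proposition 4.4]{CD2} give the second inequality in
\begin{equation}\label{E:Gamma}
c_Gr^{2\kappa/\alpha}\le\Gamma(r,y)\le C(r^{1/\alpha}+|y|)^{2\kappa},
\end{equation}
and the first comes from the times $s<r$ in \eqref{E:nu}. It follows that $0<\nu\le2$. The dilation $(r,y)\mapsto(\lambda^\alpha r,\lambda y)$ multiplies both $\Gamma$ and the measure $G^2\ud y\ud r$ by $\lambda^{2\kappa}$. Therefore, for integrable $g$,
\begin{equation}\label{E:Push}
\int_0^\infty\!\!\int_\R g(\Gamma(r,y))\,G(r,y)^2\ud y\ud r=\frac\nu2\int_0^\infty g(a)\ud a .
\end{equation}
For $\alpha=2$, Plancherel's theorem gives $\Gamma(r,y)=\frac12\E|y+\sqrt{2r}\,\xi|$. Substituting $y=\sqrt{2r}\,y'$ in \eqref{E:nu} yields \eqref{E:nu2}.

\begin{lemma}\label{L:Kernel}
\begin{enumerate}
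\item[(1)] Each $y\in\R$ is an endpoint of a unit interval on which $G(1,\cdot)\ge cG(1,y)$.
\item[(2)] If $n\ge1$ and $|y-y'|\le n^{-1/\alpha}$, then $G(1,y)\le C(G(1,y')+e^{-n})$.
\item[(3)] Given $t_1<t$ and $R_0$, there are $C$ and $R_1\ge R_0$ such that $G(s-r,y-w)\le CG(t-r,x-w)$ whenever $0\le r<s\le t_1$, $|y|\le R_0$ and $|w|\ge R_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the asymptotics of stable densities \cite[Section 2.5]{Z}, on each half-line $G(1,y)$ is comparable to one of the two profiles
\[
(1+|y|)^{-1-\alpha},\qquad(1+|y|)^{\frac{2-\alpha}{2\alpha-2}}\exp\big(-c_1|y|^{\frac{\alpha}{\alpha-1}}\big).
\]
The second occurs only when $|\delta|=2-\alpha$. Both are eventually decreasing, which gives (1). For the first profile, (2) and (3) are immediate.

Consider the second profile. If $G(1,y)>e^{-n}$, then $|y|^{1/(\alpha-1)}\le Cn^{1/\alpha}$. The exponent therefore changes by $O(1)$ between $y$ and $y'$, and (2) follows. In (3) we have $(s-r)/(t-r)\le t_1/t<1$. So for large $|w|$ the exponent on the left exceeds the one on the right by a fixed factor, and the excess absorbs the polynomial prefactor.
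\end{proof}

\subsection{Solutions and moment bounds}\label{SS:Mom}

Let $W$ be a white noise relative to a filtration $(\cF_s)$, which may be larger than the one it generates. A \emph{solution} is a predictable field $u$ satisfying
\[
u(s,y)=J_0(s,y)+\int_0^s\!\!\int_\R G(s-r,y-w)\rho(u(r,w))\,W(\mathrm dr,\mathrm dw)
\]
and
\begin{equation}\label{E:Mom}
1+\|u(s,y)\|_p^2\le C_p\,s^{-1/\alpha}J_*(s,y),\qquad0<s\le t,\ y\in\R,
\end{equation}
where $J_*(s,\cdot)=G(s,\cdot)*\mu_*$ for some measure $\mu_*\ge0$ obeying \eqref{E:Init}.

Under $(H_1)$ there is exactly one solution. Indeed, the Picard scheme of \cite{CD1,CD2} uses no continuity in $(s,y)$, and it gives (see also \cite[Section 2.2]{CHN})
\[
\|u(s,y)\|_p^2\le C\Big(1+J_0^2(s,y)+\int_0^s\!\!\int_\R(s-r)^{-1/\alpha}G(s-r,y-w)J_0^2(r,w)\ud w\ud r\Big).
\]
Let $m:=1+|\mu|([k,k+1))$ on $[k,k+1)$, $k\in\mathbb Z$. By the Cauchy--Schwarz inequality, $J_0^2(s,\cdot)\le Cs^{-1/\alpha}G(s,\cdot)*(m|\mu|)$. So \eqref{E:Mom} holds with $\mu_*=m|\mu|+\mathrm dy$. Its constants depend on $\rho$ only through the growth and Lipschitz constants.

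Every solution satisfies, by \eqref{E:Mom},
\begin{equation}\label{E:Mom2}
\|u(s,y)\|_p\le C_{p,c}\,s^{-1/\alpha}e^{cy^2}\quad\text{for all }c>0,\text{ and for }c=0\text{ if }\alpha<2 .
\end{equation}
Set $\varpi(y):=1$ if $\alpha<2$ and $\varpi(y):=e^{(y-x)^2}$ if $\alpha=2$. Then
\begin{equation}\label{E:Holder}
\|u(s,y)-F\|_p\le C\big((t-s)^{1/\alpha}+|y-x|\big)^\kappa\varpi(y),\qquad t/2\le s\le t,\ y\in\R .
\end{equation}
For $|y-x|\ge1$ this follows from \eqref{E:Mom2}. For $|y-x|<1$, the noise in $[t/4,t]\times[x-2,x+2]$ is handled by the Burkholder--Davis--Gundy (BDG) inequality and \eqref{E:Gamma}. The remaining terms avoid the singularity of $G$, so by \eqref{E:Mom} they are Lipschitz in $(s,y)$ with values in $L^p(\Omega)$.

\subsection{Malliavin calculus}\label{SS:Mall}

Fix an even Schwartz function $\varphi$ whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put
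\[
\varphi_\eps:=\eps^{-1}\varphi(\cdot/\eps),\qquad\psi_\eps:=\varphi_\eps-\varphi_{2\eps}.
\]
By Lemma \ref{L:LP}, the regularity of the law of a random variable $X$ can be read off from the size of $\E[\psi_\eps(X-z)]$.

Let $\tau<t$ and let $S\subseteq[\tau,t]\times\R$ be a Borel set. As in \cite[Section 2.3]{CHN}, we differentiate only with respect to the noise on $S$, keeping $\cF_\tau$ and the rest of the noise fixed. We write $D$ for this derivative, $D^*$ for its adjoint, and $\mathbb D^\infty_S$ for the corresponding smooth random variables. The norm of $D^jX$ in $L^2(S^j)$ is $|D^jX|$, and $\|D^jX\|_p$ is the $L^p(\Omega)$-norm of $|D^jX|$.

\begin{lemma}\label{L:IBP}
Let $A\in\cF_\tau$ and $h,\lambda\in(0,B]$. Suppose that $X\in\mathbb D_S^\infty$ and $\|D^jX\|_p\le C_{j,p}\,h(B/h)^j$ for all $j\ge1$ and $p\geq2$. Then for all $n\ge1$, $\eps>0$ and $z\in\R$,
\[
\big|\E[\one_A\psi_\eps(X-z)]\big|\le\frac C\eps\Big\{\bbP\big(A\cap\{|DX|<\lambda\}\big)+\Big(\frac{\eps B^4}{h\lambda^4}\Big)^n\Big\},
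\]
where $C$ depends only on $n$ and the constants $C_{j,p}$.
\end{lemma}

\begin{proof}
Put $Q:=|DX|^2/\lambda^2$ and $L:=B^3/(h\lambda^2)\ge B/h\ge1$. By Leibniz's rule, $\|D^jQ\|_p\le CL^j$ for $j\ge1$. Let $\chi:\R_+\to[0,1]$ be smooth, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. Define
\[
\Xi:=\frac{\chi(2Q)}{\lambda^2Q}\,DX,\qquad Z_0:=\one_A\chi(Q),\qquad Z_{k+1}:=D^*(Z_k\Xi).
\]
Then $\|D^j\Xi\|_p\le CB\lambda^{-2}L^j$ for $j\ge0$. Meyer's inequalities \cite[Proposition 1.5.7]{N} and induction give $\|D^jZ_k\|_p\le C(BL/\lambda^2)^kL^j$.

By the locality of $D^*$ \cite[Proposition 1.3.15]{N}, every $Z_k$ vanishes on $\{Q<1/2\}$. Off this event $\langle DX,\Xi\rangle=1$. Duality therefore gives $\E[g^{(n)}(X)Z_0]=\E[g(X)Z_n]$ for Schwartz $g$. Since $\widehat\psi_1$ vanishes near $0$, we can choose $g$ with $g^{(n)}=\psi_\eps(\cdot-z)$ and $|g|\le C\eps^{n-1}$. Finally, $\one_A-Z_0$ vanishes outside $A\cap\{|DX|<\lambda\}$.
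\end{proof}

\section{Lower tail for the linear equation: Proof of Theorem \ref{T:Tail}}\label{S:Tail}

We use two known facts. First, $v\ge0$, because the linear equation with a bounded adapted coefficient preserves the order of initial measures (\cite[Lemma 3.3]{CHN}, after \cite{M,CK}). Second, by \cite[Lemma 7.1]{CHN}, whose proof uses only that $H$ is bounded,
\begin{equation}\label{E:vMom}
\|v(s,y)\|_p^2\le C(s-r)^{-1/\alpha}G(s-r,y-w).
\end{equation}
Fix $n\ge1$ and put $\phi(s,y):=G(t-s,x-y)+e^{-n}$. By the stochastic Fubini theorem and \eqref{E:vMom},
\[
M_s:=\int_\R\phi(s,y)v(s,y)\ud y=\phi(r,w)+\int_r^s\!\!\int_\R\phi Hv\ud W
\]
extends to a continuous nonnegative $L^2$-martingale on $[r,t]$. It satisfies $M_r\ge\theta$ and $M_t=v(t,x)+e^{-n}\mathfrak m$, where $\mathfrak m:=\int v(t,y)\ud y$ has mean one. We show that $M$ is unlikely to be halved many times.

\step1 Put $\lambda(s):=\big(n+\log\frac t{t-s}\big)^{1/\alpha}(t-s)^{-1/\alpha}$, so that $\int_0^t\lambda(s)\ud s\le Cn^{1/\alpha}$. Lemma \ref{L:Kernel}(2) and scaling give $\phi(s,y)\le C\phi(s,y'')$ whenever $|y-y''|\le1/\lambda(s)$. For $s'<s<t$ we have
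\[
\phi(s',y')=\int_\R G(s-s',y''-y')\phi(s,y'')\ud y''.
\]
Restrict this integral to an interval with endpoint $y$ and length $(s-s')^{1/\alpha}\wedge\lambda(s)^{-1}$, on the side provided by Lemma \ref{L:Kernel}(1). We obtain
\begin{equation}\label{E:Bridge}
G(s-s',y-y')\phi(s,y)\le k(s',s)\,\phi(s',y'),\qquad k(s',s):=C\big[(s-s')^{-1/\alpha}+\lambda(s)\big].
\end{equation}

\step2 Let $\omega>0$ with $\Lambda^2\omega\le1/2$. Divide $[r,t]$ into at most $C_\omega n^{1/\alpha}$ intervals $[s_1,s_2]$ such that $\int_{s'}^{s_2}k(s',s)\ud s\le\omega$ for all $s'\in[s_1,s_2]$. Fix one interval and a time $a$ in it, and let $e(s):=\int\phi(s,y)^2\,\E[v(s,y)^2|\cF_a]\ud y$.

The function $\phi(s,\cdot)\,(G(s-a,\cdot)*v(a,\cdot))$ has integral $M_a$, and by \eqref{E:Bridge} it is at most $k(a,s)M_a$. Restart \eqref{E:Lin} at time $a$. It\^o's isometry and \eqref{E:Bridge} give
\[
e(s)\le k(a,s)M_a^2+\Lambda^2\int_a^sk(s',s)e(s')\ud s'.
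\]
The integral $\int_a^{s_2}e$ is a.s. finite by \eqref{E:vMom}, so integrating the last inequality shows that it is at most $2\omega M_a^2$. Consequently
\begin{equation}\label{E:Var}
\E[(M_{s_2}-M_a)^2|\cF_a]\le2\Lambda^2\omega M_a^2 .
\end{equation}
By discretization and continuity, \eqref{E:Var} also holds for stopping times $a$ with values in $[s_1,s_2]$.

\step3 By Doob's inequality and \eqref{E:Var}, after any such stopping time with $M_a>0$, the conditional probability that $M$ falls to $M_a/2$ by time $s_2$ is at most $8\Lambda^2\omega$. Applying this at the successive halving times gives
\[
\bbP(M_{s_2}\le2^{-j}M_{s_1}\,|\,\cF_{s_1})\le(8\Lambda^2\omega)^j\quad\text{on }\{M_{s_1}>0\}.
\]
Let $p:=N+1$ and choose $\omega$ with $2^{p+4}\Lambda^2\omega\le1$. Then $\E[(M_{s_1}/M_{s_2})^p|\cF_{s_1}]\le2^{p+1}$. Multiplying over the intervals yields $\E[(M_r/M_t)^p]\le\exp(Cn^{1/\alpha})$. Hence
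\[
\bbP(v(t,x)\le\theta^2)\le\bbP(e^{-n}\mathfrak m>\theta^2)+\bbP(M_t\le2\theta M_r)\le e^{-n}\theta^{-2}+(2\theta)^p\exp(Cn^{1/\alpha}).
\]
Take $n=(p+2)\log(1/\theta)$. Since $\alpha>1$, the right-hand side is $O(\theta^N)$. \qed

\section{Malliavin derivatives of the mollified solutions}\label{S:Mall}

We begin with upper bounds in which the mollification scale $h$ is explicit.

\begin{lemma}\label{L:Deriv}
Let $\tau$ and $S$ be as in Section \ref{SS:Mall}, let $a:=(t-\tau)^{\kappa/\alpha}$, and let $0<h\le B$. Let $\bar u$ solve \eqref{E:SHE} on $[\tau,t]$ with a coefficient $\bar\rho$ and $\cF_\tau$-measurable initial data, and have finite moments. Suppose that
\[
a\|\partial_z^k\bar\rho\|_\infty\le C_kh^{1-k}\quad(k\ge1),\qquad a\sup_S\|\bar\rho(\bar u)\|_p\le C_pB .
\]
Then $\bar u(s,y)\in\mathbb D^\infty_S$ and $\|D^j\bar u(s,y)\|_p\le C_{j,p}\,h(B/h)^j$ for $j\ge1$, uniformly on $[\tau,t]\times\R$. The constants depend only on $\alpha$, $\delta$ and the constants in the hypotheses.
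\end{lemma}

\begin{proof}
Write $B_j:=h(B/h)^j$ and $N_j(s):=\sup_y\|D^j\bar u(s,y)\|_p$. The $j$-th derivative of the stochastic integral consists of $j$ terms $G\,D^{j-1}[\bar\rho(\bar u)]$, evaluated on $S$, and the stochastic integral of $G\,D^j[\bar\rho(\bar u)]$. The Hilbert-valued BDG inequality gives
\[
N_j(s)^2\le Ca^2\sup_S\|D^{j-1}[\bar\rho(\bar u)]\|_p^2+C\int_\tau^s(s-r)^{-1/\alpha}\sup_w\|D^j[\bar\rho(\bar u(r,w))]\|_p^2\ud r .
\]
Assume the claim for all orders below $j$. By the chain rule, $D^i[\bar\rho(\bar u)]$ is a sum of terms $\partial_z^k\bar\rho(\bar u)\,D^{i_1}\bar u\otimes\dots\otimes D^{i_k}\bar u$ with $i_1+\dots+i_k=i$. If all $i_l<j$, such a term has norm at most $Ca^{-1}h^{1-k}\,h^k(B/h)^i=CB_i/a$. So the first term on the right is at most $CB_j^2$; for $j=1$ this is the second hypothesis. It follows that
\[
N_j(s)^2\le CB_j^2+Ca^{-2}\int_\tau^s(s-r)^{-1/\alpha}N_j(r)^2\ud r .
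\]
Rescaling $[\tau,t]$ to $[0,1]$ removes $a$, and the singular Gronwall lemma gives $N_j\le CB_j$. The same inequalities hold between consecutive Picard iterates. Together with the closedness of $D^j$, this justifies the differentiation, as in \cite[Proposition 5.1]{CHN}.
\end{proof}

For the rest of this section, assume $(H_\beta)$ for some $\beta\ge1$, and let $t>t_0$. For $h\in(0,1]$ let $\rho_h:=\rho*\varphi_h$, the convolution being in $z$. Let $u_h$ be the corresponding solution started from $\mu$, and put $F_h:=u_h(t,x)$. The growth and Lipschitz constants of $\rho_h$ are bounded in $h$, so \eqref{E:Mom} holds uniformly. Lemma \ref{L:LP}(1) and Gronwall's lemma give
\begin{equation}\label{E:Approx}
\|F-F_h\|_p\le Ch^\beta .
\end{equation}
By \cite[Proposition 5.1 and Section 7.1]{CHN}, the derivative with respect to the whole noise is
\begin{equation}\label{E:DF}
D_{r,w}F_h=\rho_h(u_h(r,w))\,v_{r,w},
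\end{equation}
where $v_{r,w}\ge0$ is the value at $(t,x)$ of the solution of \eqref{E:Lin} with $H=\partial_z\rho_h(u_h)$.

Since $t>t_0$, there is a box $E=[s_0,t_1]\times[-R_0,R_0]$ with $0<s_0<t_1<t$ such that $\int_E|\rho_h(J_0)|\ge c_0>0$ for all small $h$. Define
\[
S_\theta:=\{(r,w)\in[\theta,t_1]\times\R:\ G(t-r,x-w)\ge\theta\}.
\]
For small $\theta$ this set contains $[\theta,t_1]\times[-R_1,R_1]\supseteq E$, with $R_1$ from Lemma \ref{L:Kernel}(3). Its measure is at most $t/\theta$. When $\alpha=2$, we have $w^2\le C\log(1/\theta)$ on $S_\theta$. Hence for every $\alpha$, \eqref{E:Mom2} gives
\begin{equation}\label{E:BoundS}
\sup_{S_\theta}\|\rho_h(u_h)\|_p\le C/\theta .
\end{equation}

\begin{proposition}\label{P:Nondeg}
Let $Q_\theta:=\iint_{S_\theta}\rho_h(u_h(r,w))^2\,\one_{\{v_{r,w}>\theta^2\}}\ud w\ud r$. Then $\bbP(Q_\theta\le\theta^4)=O(\theta^\infty)$, uniformly in small $h$.
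\end{proposition}

\begin{proof}
The point is that weak noise would keep $u_h$ close to $J_0$, and near $J_0$ the noise is not weak. Let $Q:=\iint_{S_\theta}\rho_h(u_h)^2$ and $A:=\{Q\le\theta^3\}$. For $(s,y)\in E$ write $u_h(s,y)-J_0(s,y)=X_1+X_2$, where $X_1$ is the part of the stochastic integral over $S_\theta\cap\{r\le s-\theta\}$.

Stop $X_1$ when the running integral defining $Q$ exceeds $\theta^3$. This does not change $X_1$ on $A$, and the stopped integral has quadratic variation at most $C\theta^{3-2/\alpha}$. Thus $\|\one_AX_1\|_p^2\le C\theta$.

The term $X_2$ involves only times in $[0,\theta]\cup[s-\theta,s]$ and points at which $G(s-r,y-w)\le C\theta$, by Lemma \ref{L:Kernel}(3). So \eqref{E:Mom} and the semigroup property give
\[
\|X_2\|_p^2\le CJ_*(s,y)\Big(\int_{[0,\theta]\cup[s-\theta,s]}\frac{\mathrm dr}{r^{1/\alpha}(s-r)^{1/\alpha}}+\theta\Big)\le C\theta^{2\kappa/\alpha}.
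\]
On $A$ we have $c_0\le\int_E|\rho_h(J_0)|\le C\theta^{3/2}+C\int_E|u_h-J_0|$. Taking $L^p$-norms yields $c_0\bbP(A)^{1/p}\le C_p\theta^{\kappa/\alpha}$ for every $p$. Hence $\bbP(A)=O(\theta^\infty)$.

By Theorem \ref{T:Tail}, \eqref{E:BoundS} and the Cauchy--Schwarz inequality, $\E[Q-Q_\theta]=O(\theta^\infty)$. Markov's inequality finishes the proof.
\end{proof}

\section{The density on the whole line: Proof of Theorem \ref{T:Global}}\label{S:Global}

If $t\le t_0$, then $J_0$ solves the equation up to time $t$, so $F$ is deterministic. Assume from now on that $t>t_0$.

\step1 We prove existence and integrability of $f$. Let
\[
Y_h:=\int_0^t\!\!\int_\R G(t-r,x-w)\,\rho_h(u_h(r,w))^2\,v_{r,w}\ud w\ud r\ \ge\ \theta^3Q_\theta .
\]
By \eqref{E:Mom} and \eqref{E:vMom}, the integrand has $L^p$-norm at most $Cr^{-1/\alpha}(t-r)^{-1/\alpha}G(t-r,x-w)J_*(r,w)$. Hence $\sup_h\|Y_h\|_p<\infty$.

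Let $\phi:\R\to[0,1]$ be continuous with compact support, and put $g(z):=\int_{-\infty}^z\phi$. The duality between $D$ and the It\^o integral, together with \eqref{E:DF}, gives
\begin{equation}\label{E:Cov}
\E[\phi(F_h)Y_h]=\E\big[(F_h-J_0(t,x))\,g(F_h)\big].
\end{equation}
The right-hand side is at most $C\int\phi$. Proposition \ref{P:Nondeg} then shows that $\E[\phi(F_h)]\le C\theta^{-7}\int\phi+C_N\theta^N$. Let $h\to0$, pass to indicators of Borel sets, and optimize in $\theta$. For every $\eta\in(0,1)$ we get
\begin{equation}\label{E:Upper}
\bbP(F\in B)\le C_\eta|B|^{1-\eta}.
\end{equation}
So $F$ has a density $f$. Taking $B=\{f>\lambda\}$ gives $|B|\le C\lambda^{-1/\eta}$, and therefore $f\in L^p(\R)$ for all finite $p$.

\step2 We turn to positivity. Let $I$ be the interior of the convex hull of the support. The function $\Theta(z):=\E[(F-\E F)\one_{\{F>z\}}]$ is continuous and nonnegative, and it is positive on $I$. As $h\to0$, the right-hand side of \eqref{E:Cov} tends to $\int\phi\,\Theta$. H\"older's inequality on the left-hand side leads to
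\[
\int_B\Theta(z)\ud z\le C_\eta\,\bbP(F\in B)^{1-\eta}\qquad\text{for all Borel sets }B.
\]
Hence $f>0$ a.e. on $I$, which proves (a). Moreover,
\begin{equation}\label{E:Pos}
\text{if $f$ is H\"older continuous near $z\in I$, then $f(z)>0$.}
\end{equation}
Otherwise, $B=[z-\eps,z+\eps]$ would give $\eps\le C_\eta\eps^{(1+\gamma)(1-\eta)}$ for some fixed $\gamma>0$. For small $\eta$ this fails as $\eps\to0$.

\step3 Let $\beta>1$. Put $\theta:=\eps^\eta$ and $h:=\eps^{1-21\eta}$, with $\eta$ so small that $h^\beta\eps^{-\eta}\le\eps$. By \eqref{E:BoundS}, Lemma \ref{L:Deriv} applies to $u_h$ with $\tau=\theta$, $S=S_\theta$ and $B=1/\theta$. By \eqref{E:DF}, $|DF_h|^2\ge\theta^4Q_\theta$. Take $\lambda=\theta^4$ in Lemma \ref{L:IBP}, so that $\eps B^4/(h\lambda^4)=\theta$. With Proposition \ref{P:Nondeg} we obtain
\[
\sup_z|\E[\psi_\eps(F_h-z)]|=O(\eps^\infty).
\]
By \eqref{E:Approx}, $|F-F_h|\le h^\beta\eps^{-\eta}$ outside an event of probability $O(\eps^\infty)$. When this inequality holds,
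\[
|\psi_\eps(F-z)-\psi_\eps(F_h-z)|\le C\eps^{-2-\eta}h^\beta\,\one_{\{|F-z|\le\eps^{1-\eta}\}}+O(\eps^\infty).
\]
Now \eqref{E:Upper} gives $\|f*\psi_\eps\|_\infty\le C\eps^{\beta-1-(21\beta+3)\eta}$. Since $\eta$ is arbitrarily small, (b) follows from Lemma \ref{L:LP}(2) and \eqref{E:Pos}. \qed

\section{Exact regularity away from the zeros of $\rho$}\label{S:Local}

\subsection{Freezing the coefficient}

Fix a compact set $K\subset\cU$. All estimates in this section are for small $\eps$ and are uniform in $z\in K$. Fix $\eta>0$, small in terms of $\beta$, and put
\[
\sigma:=\rho(z),\qquad\Psi:=\psi_\eps(\cdot-z),\qquad h:=\eps^{1-\eta},\qquad\ell:=\eps^{2/(2+b)},
\]
so that $\eps\ll h\ll\ell$. We write $X\preceq Y$ if $|X|\le C\eps^{-c\eta}Y$, where $c$ depends only on $\beta$. The constant $C$ may depend on $\eta$ and on the order $p$ of the moments involved.

If $\alpha<2$ and $\beta>1$, let $\rho_*:=\rho$. Otherwise let $\rho_*\in\cC^\beta(\R)$ be the product of $\rho$ with a smooth cutoff that has compact support in $\cU$ and equals $1$ near $K$.

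For $a\in\{h,\ell\}$ we look at the last time window in which $u$ fluctuates by about $a$. Define
\begin{gather*}
r_a:=a^{1/\kappa},\qquad\tau_a:=t-r_a^\alpha,\qquad A_a:=\{|u(\tau_a,x)-z|\le a\eps^{-\eta}\}\in\cF_{\tau_a},\\
m_a(s,\cdot):=G(s-\tau_a,\cdot)*u(\tau_a,\cdot),\qquad\cI_aX(s,y):=\int_{\tau_a}^s\!\int_\R G(s-r,y-w)X(r,w)\,W(\mathrm dr,\mathrm dw).
\end{gather*}
Then $u=m_a+\cI_a\rho(u)$ on $[\tau_a,t]$. The frozen solution is $V_a:=m_a+\sigma\cI_a1$. By \eqref{E:Holder}, up to events of probability $O(\eps^\infty)$,
\begin{equation}\label{E:Events}
\{|F-z|\le h\}\subseteq A_h\subseteq\{|F-z|\le2h\eps^{-\eta}\}\subseteq A_\ell .
\end{equation}
We measure random fields with the seminorms
\[
[X]_a^2:=\sup_{\tau_a\le s\le t}\int_\R G(t-s,x-y)\,\|\one_{A_a}X(s,y)\|_p^2\ud y .
\]
At $s=t$ the integral is read as $\|\one_{A_a}X(t,x)\|_p^2$. The BDG inequality and the semigroup property give the first bound below, and Jensen's inequality gives the second:
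\begin{equation}\label{E:Semi}
[\cI_aX]_a\le Ca[X]_a,\qquad[\,|X|^b]_a\le[X]_a^b .
\end{equation}

\begin{lemma}\label{L:Freeze}
One has $[\rho(u)-\sigma]_a\preceq a^b$, $\ [u-V_a]_a\preceq a^{1+b}$ and $[\rho(u)-\rho_*(u)]_h\preceq\eps^{1+\beta}$.
\end{lemma}

\begin{proof}
By \eqref{E:Holder}, $\|\one_{A_a}(u(s,y)-z)\|_p\le Ca\eps^{-\eta}(1+|y-x|/r_a)^\kappa\varpi(y)$. Hence $[\,|u-z|^M]_a\le C(a\eps^{-\eta})^M$. For $\alpha=2$ this holds for every $M>0$, since Gaussian kernels of small variance absorb powers of $\varpi$. For $\alpha<2$ it holds for $0<M\le2$, since $4\kappa<\alpha$.

By linear growth, for all $z'\in\R$,
\[
|\rho(z')-\sigma|\le C(|z'-z|^b+|z'-z|),\qquad|\rho(z')-\rho_*(z')|\le C|z'-z|^{1+\beta}.
\]
These give the first and third bounds; recall that $\rho_*=\rho$ when $\alpha<2$ and $\beta>1$. The second bound follows from the first and \eqref{E:Semi}.
\end{proof}

Inside the short window, the increments of $V_\ell$ are almost independent of its final value.

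\begin{lemma}\label{L:Gauss}
Let $X:=V_\ell(t,x)$, $s\in[\tau_h,t)$, $y\in\R$ and $\Gamma:=\Gamma(t-s,x-y)$. There is a standard normal variable $\xi$, independent of the $\sigma$-field generated by $\cF_{\tau_\ell}$ and $X$, such that
\[
\big\|V_\ell(s,y)-X-\sigma\sqrt\Gamma\,\xi\big\|_p\le C\,\frac{h^2}\ell\Big(1+\frac{|y-x|}{r_h}\Big)\varpi(y)^2 .
\]
\end{lemma}

\begin{proof}
Put $d:=r_h+|y-x|$. Since $\kappa\le1/2$, both $\ell d/r_\ell$ and $d^{2\kappa}/\ell$ are at most $(h^2/\ell)(d/r_h)$. It suffices to bound all errors by these two quantities, times $C\varpi(y)^2$.

We have $m_\ell(s,\cdot)-F=G(s-\tau_\ell,\cdot)*(u(\tau_\ell,\cdot)-F)$ and $r_\ell^\alpha/2\le s-\tau_\ell\le r_\ell^\alpha$. For $|y-x|\le r_\ell$, \eqref{E:G} and \eqref{E:Holder} give $\|\partial_ym_\ell\|_p\le C\ell/r_\ell$ and $\|\partial_sm_\ell\|_p\le C\ell/r_\ell^\alpha$. For every $y$ they give $\|m_\ell(s,y)-F\|_p\le C(r_\ell+|y-x|)^\kappa\varpi(y)^2$. Using the last bound when $|y-x|>r_\ell$, we find
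\[
\|m_\ell(s,y)-m_\ell(t,x)\|_p\le C(\ell d/r_\ell)\,\varpi(y)^2 .
\]

The field $Z:=\cI_\ell1$ is Gaussian and independent of $\cF_{\tau_\ell}$. Let $\Delta:=Z(s,y)-Z(t,x)$. The difference $\Gamma-\E\Delta^2$ is the part of the integral in \eqref{E:nu} over times larger than $r_\ell^\alpha$. By \eqref{E:G} it lies between $0$ and $C(\ell d/r_\ell)^2$. By \eqref{E:Gamma},
\[
2\,|\E[\Delta Z(t,x)]|=\big|\E Z(s,y)^2-\E Z(t,x)^2-\E\Delta^2\big|\le Cd^{2\kappa}.
\]
As $\E Z(t,x)^2=c_G\ell^2$, the projection of $\Delta$ on $Z(t,x)$ has norm at most $Cd^{2\kappa}/\ell$. The orthogonal component of $\Delta$ is nonzero, and we let $\xi$ be its normalization. Then $\|\Delta-\sqrt\Gamma\xi\|_p\le C(d^{2\kappa}/\ell+\ell d/r_\ell)$.
\end{proof}

\subsection{Proof of Theorem \ref{T:Local}}

The main task is to prove the expansion
\begin{equation}\label{E:Goal}
\E[\Psi(F)]+\nu\,\frac{f(z)}{\rho(z)}\,(\rho_**\psi_\eps)(z)\preceq\eps^{\beta+b^2/3}.
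\end{equation}
Put $A:=A_h$, $\bar\rho:=\rho_**\varphi_h$ and $q:=\rho_*-\bar\rho$. Let $\bar u$ solve $\bar u=m_h+\cI_h\bar\rho(\bar u)$, and put $\bar F:=\bar u(t,x)$.

\step1 We compare $u$ with $\bar u$. Write $\rho(u)-\bar\rho(\bar u)=q(V_h)+\mathcal R$, where
\[
\mathcal R:=(\rho-\rho_*)(u)+\big(q(u)-q(V_h)\big)+\big(\bar\rho(u)-\bar\rho(\bar u)\big).
\]
By Lemmas \ref{L:Freeze} and \ref{L:LP}(1), $|q|\preceq\eps^\beta$, and the first two terms of $\mathcal R$ have seminorm $\preceq\eps^{\beta+b^2}$. The third has seminorm at most $Ch^{b-1}[u-\bar u]_h$. After applying $\cI_h$ it contributes at most $Ch^b[u-\bar u]_h$, which is finite and can be absorbed. Hence
\begin{equation}\label{E:Compare}
[u-\bar u]_h\preceq\eps^{1+\beta},\qquad[u-\bar u-\cI_hq(V_h)]_h\preceq\eps^{1+\beta+b^2},\qquad[\bar\rho(\bar u)-\sigma]_h\preceq\eps^b .
\end{equation}

Let $S:=[\tau_h,t]\times[x-1,x+1]$. The moments of $\bar\rho(\bar u)$ are bounded, either because $\rho_*$ is bounded or by \eqref{E:Mom2} with $c=0$. So Lemma \ref{L:Deriv} applies with $a=B=h$, and in particular $\|D\bar u\|_p\le Ch$. We have
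\[
D\bar F=G(t-\cdot,x-\cdot)\,\bar\rho(\bar u)+\cI_h\big(\bar\rho'(\bar u)D\bar u\big)(t,x).
\]
Together with \eqref{E:Compare}, this shows that $\|\one_A(D\bar F-\sigma G(t-\cdot,x-\cdot))\|_p\preceq\eps^{1+b}$. The norm of $\sigma G(t-\cdot,x-\cdot)$ in $L^2(S)$ is at least $2ch$, for some $c\in(0,1)$. Thus $\bbP(A\cap\{|D\bar F|<ch\})=O(\eps^\infty)$. Lemma \ref{L:IBP} with $\lambda=ch$ gives $\E[\one_A\Psi(\bar F)]=O(\eps^\infty)$. By \eqref{E:Events} and the rapid decay of $\psi_1$,
\begin{equation}\label{E:Diff}
\E[\Psi(F)]=\E\big[\one_A(\Psi(F)-\Psi(\bar F))\big]+O(\eps^\infty).
\end{equation}

\step2 We derive a first regularity bound. By \eqref{E:Compare}, \eqref{E:Diff} and H\"older's inequality with $p=1/\eta$,
\[
\E[\Psi(F)]\preceq\eps^{\beta-1}\bbP(A)^{1-\eta}+O(\eps^\infty).
\]
Suppose that $\bbP(|F-z|\le\eps)\le C\eps^\gamma$ locally uniformly on $\cU$, for some $\gamma\in[0,1]$. This is trivially true for $\gamma=0$. As $\eta$ is arbitrary, \eqref{E:Events} then gives $|\E[\Psi(F)]|\le C\eps^{\gamma'-1}$ for all $\gamma'<\gamma+\beta$. By Lemma \ref{L:LP}(3), we may replace $\gamma$ by $1\wedge(\gamma+\beta/2)$. After finitely many rounds we reach $\gamma=1$. Lemma \ref{L:LP}(2) now provides a density $f$ on $\cU$, and
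\begin{equation}\label{E:First}
f\in\cC^{\gamma}_\loc(\cU)\ \text{ for all }\gamma<\beta,\qquad\bbP(A)\preceq\eps .
\end{equation}

\step3 We extract the leading term of \eqref{E:Diff}. Recall that $|\Psi^{(j)}|\le C\eps^{-1-j}$. By Taylor's formula, Lemma \ref{L:Freeze} and \eqref{E:Compare},
\[
\big\|\one_A\big\{\Psi(F)-\Psi(\bar F)-\Psi'(V_h(t,x))\,\cI_hq(V_h)(t,x)\big\}\big\|_p\preceq\eps^{-3}\eps^{1+b}\eps^{1+\beta}+\eps^{-2}\eps^{1+\beta+b^2}.
\]
Taking the expectation gains a factor $\bbP(A)^{1-\eta}\preceq\eps$. Given $\cF_{\tau_h}$, the variable $V_h(t,x)$ is Gaussian, with derivative $\sigma G(t-\cdot,x-\cdot)$ with respect to the noise after $\tau_h$. We may therefore use duality with the It\^o integral, which requires no derivative of $q$. With $\Phi(z_1,z_2):=\Psi''(z_1)q(z_2)$, we obtain
\begin{equation}\label{E:Leading}
\E[\Psi(F)]-\sigma\int_{\tau_h}^t\!\int_\R G(t-s,x-y)^2\,\E\big[\one_A\Phi(V_h(t,x),V_h(s,y))\big]\ud y\ud s\preceq\eps^{\beta+b^2}.
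\end{equation}

\step4 We evaluate the inner expectation in \eqref{E:Leading}. By Lemma \ref{L:LP}(1),
\begin{equation}\label{E:Phi}
\Phi(z_1,z_2)-\Phi(z_1',z_2')\preceq\eps^{\beta-3}\Big(\frac{|z_1-z_1'|+|z_2-z_2'|}{\eps}\Big)^b .
\end{equation}
By \eqref{E:Events} we may replace $A$ by $A':=A\cap A_\ell$. With $X$, $\Gamma$ and $\xi$ as in Lemma \ref{L:Gauss}, put
\[
e(s,y):=\|\one_{A'}(V_h(t,x)-X)\|_p+\|\one_{A'}(F-X)\|_p+\|\one_{A'}(V_h(s,y)-X-\sigma\sqrt\Gamma\xi)\|_p .
\]
Write $V_h-V_\ell=(V_h-u)+(u-V_\ell)$, and note that $G(1,\cdot)$ has a finite first moment. Lemmas \ref{L:Freeze} and \ref{L:Gauss} give
\[
\sup_{\tau_h\le s<t}\int_\R G(t-s,x-y)\,e(s,y)\ud y\preceq\ell^{1+b}+h^2/\ell\preceq\eps^{1+b/3}.
\]
Replace the arguments of $\Phi$ in \eqref{E:Leading} by $(X,X+\sigma\sqrt\Gamma\xi)$. By \eqref{E:Phi}, \eqref{E:First} and the inequalities of H\"older and Jensen, the resulting error is
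\begin{equation}\label{E:Err}
\preceq\eps^{\beta-3}\,\eps\int_{\tau_h}^t\!\int_\R G(t-s,x-y)^2\,\big(e(s,y)/\eps\big)^b\ud y\ud s\preceq\eps^{\beta+b^2/3}.
\end{equation}

On $A_\ell\setminus A$, outside an event of probability $O(\eps^\infty)$, we have $|F-z|>h$ and $|X-F|\le h/2$. There $\Psi''(X)=O(\eps^\infty)$, so $\one_{A'}$ and $\one_{A_\ell}$ are interchangeable in front of $\Psi''(X)$. Since $\xi$ is independent of $(X,\one_{A_\ell})$, we can integrate it out:
\[
\E[\one_{A'}\Phi(X,X+\sigma\sqrt\Gamma\xi)]=\E[\one_{A'}g(X)]+O(\eps^\infty),\qquad g:=\Psi''\cdot T_{\sigma^2\Gamma}\,q .
\]
Here $T_a$ denotes convolution with the centered normal law of variance $a$. The function $g$ inherits the bound \eqref{E:Phi}. We can thus replace $X$ by $F$ at the cost \eqref{E:Err}, and then drop $\one_{A'}$ by \eqref{E:Events}. Finally, \eqref{E:First} gives $\E[g(F)]-f(z)\int g\preceq\eps^{\beta-2+b}$. Writing $\langle\cdot,\cdot\rangle$ for the integral of a product over $\R$, we have shown that
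\begin{equation}\label{E:Almost}
\E[\Psi(F)]-\sigma f(z)\int_0^{t-\tau_h}\!\!\int_\R G(r,y)^2\,\big\langle T_{\sigma^2\Gamma(r,y)}\Psi'',q\big\rangle\ud y\ud r\preceq\eps^{\beta+b^2/3}.
\end{equation}

\step5 We compute the integral in \eqref{E:Almost}. As $\widehat\psi_1$ is supported in an annulus, $\|T_a\Psi''\|_{L^1}\le C\eps^{-2}e^{-ca/\eps^2}$. For $r>t-\tau_h$ we have $\Gamma(r,y)\ge c_Gh^2$. By \eqref{E:Push}, the integral can therefore be extended to all $r>0$ at a cost $O(\eps^\infty)$. By \eqref{E:Push} again, and since $\partial_aT_a\Psi=\frac12T_a\Psi''$, the extended integral equals
\[
\frac\nu2\int_0^\infty\langle T_{\sigma^2a}\Psi'',q\rangle\ud a=-\frac\nu{\sigma^2}\langle\Psi,q\rangle=-\frac\nu{\sigma^2}\,(\rho_**\psi_\eps)(z).
\]
The last equality holds because $\varphi_h*\psi_\eps=0$ when $h>4\eps$. This proves \eqref{E:Goal}.

\step6 We finish with a pointwise form of Bony's linearization \cite{B}. Choose $\gamma<\beta$ such that $\gamma_1:=\gamma+(\gamma\wedge1)>\beta+b^2/3$. Near $z$ write $f=P_1+R_1$ and $\rho=P_2+R_2$, where the $P_i$ are the Taylor polynomials at $z$ of degree less than $\gamma$, and $|R_i(z')|\le C|z'-z|^\gamma$. In a neighborhood of $z$ of fixed size,
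\[
|\rho|^\nu f=|P_2|^\nu P_1+|\sigma|^\nu\Big(R_1+\nu\,\frac{f(z)}\sigma R_2\Big)+O(|z'-z|^{\gamma_1}).
\]
Integrate this against $\Psi$ over that neighborhood. All moments of $\psi_1$ vanish, so smooth functions contribute $O(\eps^\infty)$. The middle term then gives $|\sigma|^\nu$ times the left-hand side of \eqref{E:Goal}, up to $O(\eps^\infty)$. Hence $(\chi|\rho|^\nu f)*\psi_\eps\preceq\eps^{\beta+b^2/3}$ on $K$, for any cutoff $\chi\in C_c^\infty(\cU)$ equal to $1$ near $K$.

Since $K$ and $\eta$ are arbitrary, Lemma \ref{L:LP}(2) gives \eqref{E:Structure}. Dividing by $|\rho|^\nu$ shows that $f\in\cC^\beta_\loc(\cU)$. The positivity statement follows from \eqref{E:Pos}. \qed

\begin{proof}[Proof of Corollary \ref{C:Iff}]
Theorem \ref{T:Local} gives the ``if'' part. Conversely, let $f\in\cC^\gamma_\loc(\cU)$, and suppose that $\rho\in\cC_\loc^\beta(\cU)$ for some $\beta\ge1$. Since $f>0$ on $\cU$, \eqref{E:Structure} shows that $|\rho|=(|\rho|^\nu f/f)^{1/\nu}$ belongs to $\cC_\loc^{\gamma\wedge(\beta+1/4)}(\cU)$. Start from $\beta=1$ and iterate.
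\end{proof}

\section{Loss of regularity: Proof of Theorem \ref{T:Loss}}\label{S:Loss}

Formula \eqref{E:Goal} suggests that a small value of $\rho$ amplifies the effect of its oscillations on $f$. The example is built on this. Fix a continuous function $\chi\ge0$, not identically zero, with support in $[1/2,1]$. For small $\eps$ put
\[
\ell:=\frac\eps{|\log\eps|},\qquad\zeta(\eps):=\eps^{\beta-1}\ell^\kappa,\qquad\varrho_\eps(s,z):=\chi\Big(\frac{1-s}{\ell^\alpha}\Big)\,\eps\ell^{-\kappa}\big(1+\zeta(\eps)\cos(z/\eps)\big).
\]
The oscillating part has amplitude $O(\eps^\beta)$, so $\varrho_\eps$ satisfies $(H_\beta)$ uniformly in $\eps$. Also $\varrho_\eps\to0$ uniformly.

\step1 Let $\rho^\circ$ be a bounded coefficient that satisfies $(H_\gamma)$ for all $\gamma$, has $t_0=0$, and vanishes for $s$ near $1$. Let $u^\circ$ and $u^\eps$ be the solutions with coefficients $\rho^\circ$ and $\rho^\circ+\varrho_\eps$. Denote their values at $(1,0)$ by $F^\circ$ and $F^\eps$. We claim that
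\begin{equation}\label{E:Reson}
\lim_{\eps\to0}\zeta(\eps)^{-1}\,\E\big[e^{iF^\eps/\eps}\big]=-c_*,
\end{equation}
where $c_*>0$ does not depend on $\rho^\circ$.

By Theorem \ref{T:Global} and Lemma \ref{L:LP}(4), the characteristic function of $F^\circ$ decays faster than any power. Use the coordinates $s=1-\ell^\alpha r$ and $y=\ell w$. Put
\[
\pi(\mathrm dr,\mathrm dw):=\chi(r)^2G(r,-w)^2\ud r\ud w,\qquad a(r):=\pi([0,r]\times\R),\qquad M_s:=\E[F^\eps|\cF_s].
\]
For small $\eps$ we have $M_{1-\ell^\alpha}=F^\circ$. It\^o's formula for $\exp(iM_s/\eps-a(r)/2)$ gives
\[
\E[e^{iF^\eps/\eps}]=e^{-a(1)/2}\,\E[e^{iF^\circ/\eps}]-\zeta\int e^{-a(r)/2}\,\E\big[e^{iM_s/\eps}\cos(u^\eps(s,y)/\eps)\big]\,\pi(\mathrm dr,\mathrm dw)+O(\zeta^2).
\]

Fix $(r,w)$. Since $\rho^\circ$ vanishes near time $1$, $\|u^\circ(s,y)-F^\circ\|_2=O(\ell)=o(\eps)$. The oscillating part of $\varrho_\eps$ contributes $O(\eps\zeta)$ to the stochastic integrals. Therefore, in $L^2(\Omega)$,
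\[
M_s=F^\circ+\eps Z_1+o(\eps),\qquad u^\eps(s,y)=F^\circ+\eps Z_2+o(\eps).
\]
Here $(Z_1,Z_2)$ is a centered Gaussian vector independent of $F^\circ$, and by scaling its law depends only on $(r,w)$. The expectation inside the integral is thus
\[
\tfrac12\E[e^{i(Z_1-Z_2)}]+\tfrac12\E[e^{2iF^\circ/\eps}]\,\E[e^{i(Z_1+Z_2)}]+o(1)\ \longrightarrow\ \tfrac12e^{-\operatorname{Var}(Z_1-Z_2)/2}>0 .
\]
The measure $\pi$ is finite, so dominated convergence proves \eqref{E:Reson}.

\step2 Start from $\rho_0(s,z):=(1-2s)_+$ and set $\rho_j:=\rho_{j-1}+\varrho_{\eps_j}$. Let $F_j$ be the corresponding value at $(1,0)$, and put $\zeta_j:=\zeta(\eps_j)$. By \eqref{E:Reson}, we can choose the $\eps_j$ recursively so that the time supports are disjoint and
\[
\zeta_j\le1,\qquad|\E[e^{iF_j/\eps_j}]|\ge c_*\zeta_j/2,\qquad\eps_{j+1}\le\eps_j\zeta_j/(j+1).
\]
The limit $\rho:=\lim\rho_j$ is bounded and continuous, satisfies $(H_\beta)$, and has $t_0=0$. Its solution agrees with the one for $\rho_j$ until the next block begins. Hence $\|F-F_j\|_2\le C\sum_{k>j}\eps_k=o(\eps_j\zeta_j)$. For large $j$,
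\[
|\E[e^{iF/\eps_j}]|\ge\tfrac14c_*\,\eps_j^{\beta-1+\kappa}\,|\log\eps_j|^{-\kappa}.
\]
By Lemma \ref{L:LP}(4), $f\notin\cC^\gamma(\R)$ for $\gamma>\beta-1+\kappa$. \qed

\appendix
\section{Appendix}

The following facts from Littlewood--Paley theory are standard. We include short proofs because local versions are needed.

\begin{lemma}\label{L:LP}
\begin{enumerate}
\item[(1)] Let $g\in\cC^\beta(\R)$ with $\beta>0$, or let $g$ satisfy $(H_\beta)$ with $\beta\ge1$. Put $b=\beta\wedge1$ and $q=g-g*\varphi_h$, where $h\le1$. Then for $k\ge1$,
\[
|q|\le Ch^\beta,\qquad|q(z)-q(z')|\le Ch^{\beta-b}|z-z'|^b,\qquad|(g*\varphi_h)^{(k)}|\le C_kh^{b-k}.
\]
\item[(2)] Let $\lambda$ be a finite signed measure and let $\gamma>0$. If $\lambda*\psi_\eps=O(\eps^\gamma)$ locally uniformly on $\cU$, then $\lambda$ has a density on $\cU$ that lies in $\cC^{\gamma'}_\loc(\cU)$ for all $\gamma'\in(0,\gamma)$. If the bound is uniform on $\R$, the density lies in $\cC^{\gamma'}(\R)$.
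\item[(3)] Let $\lambda$ be a probability measure and let $0<\gamma\ne1$. If $\lambda*\psi_\eps=O(\eps^{\gamma-1})$ locally uniformly on $\cU$, then $\lambda([z-\eps,z+\eps])=O(\eps^{\gamma\wedge1})$ locally uniformly on $\cU$.
\item[(4)] If $X$ has moments of all orders and a density $g\in\cC^\gamma(\R)$, then $\E[e^{iX/\eps}]=O(\eps^{\gamma'})$ for all $\gamma'<\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Taylor's formula to $g$, and also to $g'$ if $\beta>1$. Then use that $\int\varphi=1$ and that the higher moments of $\varphi$ vanish.

(2) We have $\lambda=\lambda*\varphi_1+\sum_{j\ge1}\lambda_j$, where $\lambda_j:=\lambda*\psi_{2^{-j}}$. Moreover $\lambda_j=\lambda_j*\varphi_{2^{-j-1}}$, and $|\lambda_j|\le C2^j$ everywhere. The rapid decay of $\varphi$ gives $\lambda_j^{(k)}=O(2^{j(k-\gamma)})$ for every $k$, locally uniformly on $\cU$ (or uniformly on $\R$). By interpolation, the series converges in the stated spaces.

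(3) Summing over dyadic multiples of $\eps$ gives $\lambda*\varphi_\eps=O(\eps^{(\gamma\wedge1)-1})$ locally uniformly. Take a Schwartz function $\phi\ge\one_{[-1,1]}$ whose Fourier transform is supported in $[-1,1]$, and put $\phi_\eps=\eps^{-1}\phi(\cdot/\eps)$. Then
\[
\lambda([z-\eps,z+\eps])\le\eps\,(\lambda*\phi_\eps)(z)=\eps\,(\lambda*\varphi_\eps*\phi_\eps)(z),
\]
and the rapid decay of $\phi$ gives the claim.

(4) Since $\widehat\psi_1(1)=1$, we have $|\E[e^{iX/\eps}]|\le\|g*\psi_\eps\|_{L^1}$. By (1), the set $\{|z|\le\eps^{-\eta}\}$ contributes $O(\eps^{\gamma-\eta})$ to this norm. Its complement contributes $O(\eps^\infty)$.
\end{proof}

\end{document}
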